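\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[alphabetic]{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

\title{Packing Links by Counting Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Freedman bounded the number of mutually split copies of a homotopically essential link that fit in the unit cube when the components within each copy stay $\epsilon$ apart. This note gives a short proof, with the optimal order of growth $e^{O(\epsilon^{-3})}$ and a constant independent of the link. The bound is known. The argument is simpler than the earlier ones, needing neither link invariants nor an inductive surgery: each copy uses up a handle of one of a fixed list of surfaces.
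\end{abstract}

\maketitle

\section{Introduction and Theorems}

When balls are packed into a box, a comparison of volumes settles the order of growth, and the difficulty lies in the constant. In \cite{freedman23}, Freedman posed a packing problem for links in which even finiteness is not obvious. Let $E^n$ consist of $n$ copies of a link $E$, lying in disjoint balls.\footnote{Links and balls are smooth and lie in $S^3 = \R^3 \cup \{\infty\}$; the balls need not lie in the cube. It is equivalent to ask that each copy be separated from the rest by some sphere. Such a sphere bounds a ball $B_j$ containing the $j^{\text{th}}$ copy and missing the others. Once $B_1,\dots,B_{j-1}$ are disjoint, push $B_j$ out of each of them, radially from a point of the copy which that ball contains.} An embedding of $E^n$ in the unit cube $I^3$ is a \emph{diagonal-$\epsilon$-embedding} if any two components of the \emph{same} copy are at distance $\geq \epsilon$. Different copies may come arbitrarily close, so volume gives no bound on $n$.

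The main theorem of \cite{freedman23} bounds $n$ when $E$ is \emph{homotopically essential}. This means that the components of $E$ cannot be shrunk to points by a link homotopy, that is, a homotopy in which distinct components remain disjoint \cite{milnor54}. The proof uses Milnor's $\overline{\mu}$-invariants and the mod $p$ lower central series. Manin and Portnoy \cite{mp26} refined the algebraic method to obtain $n \leq e^{O(\epsilon^{-3})}$, with a constant depending on $E$, and constructed packings of this order. Freedman \cite{freedman24} then proved a bound of the same order for all non-split links, with a universal constant, by repeatedly compressing the boundary of a neighborhood of the links. That geometric argument is the closest to ours, and we compare the two in Section \ref{sec:discussion}.

The Hopf link shows what to look for. A torus can pass between its two components, but a sphere cannot. We will see that any surface passing between them has a handle \emph{inside any given ball containing the link}, and that the same holds for every non-split link. Disjoint balls cannot share a handle, so it remains only to count the handles available at scale $\epsilon$.

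\begin{defin*}
	A link is \emph{non-split} if it has at least two components and no embedded 2-sphere in its complement has components of the link on both sides. A closed surface $\Sigma \subset \R^3$, not necessarily connected, \emph{separates $X$ from $Y$} if it bounds a compact region which contains $X$ in its interior and misses $Y$. Such a surface is orientable, and its \emph{genus} is the sum of the genera of its components, $g(\Sigma) = \frac{1}{2}\dim H_1(\Sigma;\Z_2)$.
\end{defin*}

We first prove the bound of \cite{freedman24}, under a slightly weaker distance hypothesis. The theorem of \cite{freedman23} will follow as Theorem \ref{thm:essential}.

\begin{thm}\label{thm:nonsplit}
	Let $L_1,\dots,L_n \subset I^3$ be non-split links lying in the interiors of disjoint balls $B_1,\dots,B_n$. Suppose each $L_j$ is the union of two nonempty sublinks $X_j$ and $Y_j$ with $\dist(X_j,Y_j) \geq \epsilon$. Then $n \leq 4^{(10/\epsilon)^3}$.
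\end{thm}

We need two lemmas. The first finds the handle.

\begin{lemma}\label{lm:handle}
	Let $L$ be a non-split link in the interior of a ball $B$, and write it as the union of two nonempty sublinks $X$ and $Y$. If a smooth closed surface $\Sigma$, transverse to $\partial B$, separates $X$ from $Y$, then some component of $\Sigma \cap B$ has positive genus.
\end{lemma}

\begin{proof}
	Join $X$ to $Y$ by an arc $\alpha$ in the interior of $B$, transverse to $\Sigma$. It crosses $\Sigma$ an odd number of times, so it crosses some component $P$ of $\Sigma \cap B$ an odd number of times.

	Suppose $P$ has genus zero, so that it is a sphere with holes (possibly none). Cap off the holes by disjoint disks outside $B$.\footnote{Explicitly, fix a point of $\partial B \setminus \partial P$. Each circle of $\partial P$ bounds a disk $D \subset \partial B$ missing this point, and any two of these disks are disjoint or nested. In an outer collar $\partial B \times [0,1]$ of $B$, use the cap $(\partial D \times [0,t_D]) \cup (D \times \{t_D\})$, where $t_D \in (0,1)$ is proportional to the area of $D$. If $D$ lies inside $D'$, the cap of $D$ lies in $D \times [0,t_D]$, which misses the cap of $D'$.} This gives an embedded sphere $S$ with $S \cap B = P$. The sphere misses $L$ and is crossed by $\alpha$ an odd number of times, so the ends of $\alpha$ lie on opposite sides of it. Thus $S$ splits $L$, a contradiction.
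\end{proof}

The second lemma supplies the surfaces. It is a version of the coloring used in \cite{freedman23}.

\begin{lemma}\label{lm:list}
	Put $m = \lceil 4/\epsilon \rceil$ and $M = (m+2)^3$. There is a list of at most $2^M$ closed polyhedral surfaces in $\R^3$, each of genus at most $6M$, such that whenever $X, Y \subset I^3$ are nonempty and $\dist(X,Y) \geq \epsilon$, some surface on the list separates $X$ from $Y$.
\end{lemma}

\begin{proof}
	The planes $x_i \in \frac{1}{m}\Z$ cut $\R^3$ into cubes, $M$ of which meet $I^3$. The planes $x_i - x_j \in \frac{1}{m}\Z$ cut each cube into six tetrahedra of diameter $\sqrt{3}/m < \epsilon/2$, giving a triangulation with vertex set $\frac{1}{m}\Z^3$.

	For each of the $2^{(m+1)^3}$ sets $Q$ of vertices in $I^3$, let $f_Q$ be $1$ on $Q$, $-1$ at all other vertices, and affine on each tetrahedron. Since $f_Q$ vanishes at no vertex, $\Sigma_Q \coloneqq f_Q^{-1}(0)$ is a closed surface bounding the compact region $\{f_Q \geq 0\}$. It meets each tetrahedron in a triangle, a quadrilateral, or not at all. So it has at most $6M$ faces and at most $12M$ edges, and $2g(\Sigma_Q) = \dim H_1(\Sigma_Q;\Z_2) \leq 12M$.

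	Given $X$ and $Y$, let $Q$ be the set of vertices in $I^3$ at distance $< \epsilon/2$ from $X$. A tetrahedron of $I^3$ that meets $X$ has all its vertices in $Q$, and one that meets $Y$ has none. Hence $f_Q = 1$ on $X$ and $f_Q = -1$ on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsplit}]
	Fix a surface $\Sigma$ on the list, and let $J$ be the set of $j$ for which $\Sigma$ separates $X_j$ from $Y_j$. Smooth $\Sigma$ and make it transverse to the spheres $\partial B_j$, moving it so little that it still separates these pairs. By Lemma \ref{lm:handle}, for each $j \in J$ the surface $\Sigma \cap B_j$ contains two circles crossing at exactly one point. The balls are disjoint, so the mod 2 intersection matrix of these $2\abs{J}$ circles is a direct sum of blocks $\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. The circles are therefore independent in $H_1(\Sigma;\Z_2)$, and
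	\begin{equation}\label{eq:genus}
		\abs{J} \leq g(\Sigma) \leq 6M.
	\end{equation}
	By Lemma \ref{lm:list}, every $j$ is counted by some surface on the list, so $n \leq 6M \cdot 2^M \leq 4^M$. Finally, if $n \geq 1$ then $\epsilon \leq \sqrt{3}$, so $m + 2 < 4/\epsilon + 3 < 10/\epsilon$ and $M < (10/\epsilon)^3$.
\end{proof}

We now return to homotopically essential links.

\begin{thm}\label{thm:essential}
	Let $E$ be a homotopically essential link of $k$ components. For every $\epsilon > 0$ there is a largest $n$, $n_{\max}$, for which $E^n$ has a diagonal-$\epsilon$-embedding in $I^3$, and
	\[
		n_{\max} \leq 2^{a\epsilon^{-3}}, \qquad a = 2000.
	\]
\end{thm}

\begin{proof}
	Let $L$ be a minimal homotopically essential sublink of $E$. It has at least two components, since a single circle can always be shrunk. Suppose a sphere split $L$. By minimality, each of the two parts could be shrunk to points by a link homotopy. Each homotopy could be kept on its own side of the sphere: it may be assumed to miss a point on the other side, and the complement of that point can be pushed radially into the open ball containing the part, leaving the part fixed. Together the two homotopies would shrink $L$, which is impossible. So $L$ is non-split.

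	Given a diagonal-$\epsilon$-embedding of $E^n$, let $L_j$ be the copy of $L$ in the $j^{\text{th}}$ copy of $E$. Let $X_j$ be one of its components and $Y_j$ the union of the others. Theorem \ref{thm:nonsplit} gives $n \leq 4^{(10/\epsilon)^3} = 2^{a\epsilon^{-3}}$.
\end{proof}

\begin{note}
	The bound in \cite{freedman23}*{Theorem 6} is $n_{\max} = O\bigl((k+1)^{a\epsilon^{-3}}p^{(a\epsilon^{-3})^{k-1}}\bigr)$, where $a$ is a fixed constant and $p$ is a prime determined by the $\overline{\mu}$-invariants of $E$. Theorem \ref{thm:essential} shows that the first factor alone suffices. It also contains Theorems 1 and 2 of that paper, which treat the Hopf link and the Borromean rings.
\end{note}

\section{Discussion}\label{sec:discussion}

All of these proofs begin by sorting the links into $e^{O(\epsilon^{-3})}$ classes according to how they sit in a grid. They differ in how they bound the size of a class. In \cite{freedman23} and \cite{mp26} this is done algebraically. In \cite{freedman24}, the links of a class have a common neighborhood, which is altered one innermost circle at a time until its boundary misses all the splitting spheres. There are four cases, according to whether the circle is essential and on which side its disk lies. One checks that each step keeps the components of every link in distinct components of the neighborhood, bounds the number of essential steps by a Thurston-type norm, and counts the components that remain.

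Lemma \ref{lm:handle} replaces this whole process. The surface is never simplified, and it may meet the spheres in any number of circles. The caps are used only to reach a contradiction about a single link, so it does not matter that they may run through other links or through the rest of $\Sigma$. The first inequality in \eqref{eq:genus} is sharp, as one sees from $n$ split Hopf links with a thin torus around one component of each.

We have made no effort to optimize $a$, but the order $\epsilon^{-3}$ of the exponent cannot be lowered \cite{mp26}*{Theorem 1.1}. Like the argument of \cite{freedman24}, ours applies to the Whitehead link and to non-split boundary links, and is special to dimension three. It does not replace the linking number argument that \cite{freedman23} gives in a remark on higher dimensions.

\section{Acknowledgements}

The problem and the idea of counting colorings of a grid are due to Freedman \cite{freedman23}. So are the extension to non-split links and the idea of comparing the splitting spheres with a surface of complexity $O(\epsilon^{-3})$ \cite{freedman24}. Capping off by nested disks and the triangle-and-quadrilateral surfaces of Lemma \ref{lm:list} are classical devices of 3-manifold topology, associated with Alexander, Kneser and Haken. The contribution of this note is to locate a handle in each ball and count these directly.

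\end{document}
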